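\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\DTM}{\mathsf{DTM}}
\newcommand{\DAM}{\mathsf{DAM}}
\newcommand{\DATM}{\mathsf{DATM}}
\newcommand{\gm}{\mathsf{gm}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
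\DeclareMathOperator{\Gal}{Gal}

\title{On the spectrum of isotropic Artin--Tate motives: a proof by counting cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sparks's theorem that the categories of geometric isotropic Tate, Artin and Artin--Tate motives over a flexible field, with $\F_2$-coefficients, have one-point Balmer spectra. In the Tate case we show that forming the cone of a morphism to the unit lowers the number of cells, unless the morphism is $\otimes$-nilpotent. The other two cases follow by passing to an extension of odd degree. The proof uses no weight structures, no semisimplicity of numerical motives and no isotropic $BP$-theory: the only computation it needs is Vishik's description of the isotropic cohomology of a point. It also shows that the homological spectra are singletons.
\end{abstract}

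\maketitle

{\small\noindent\textbf{MSC Subject Classification:} \texttt{14F42, 14C15, 18G80}}

\section{Introduction}

The thick tensor ideals of a rigid tensor-triangulated category $\cK$ (a tt-category, for short) are classified by its \emph{Balmer spectrum} $\Spc(\cK)$ \cite{Bal05}. For Voevodsky's category of geometric motives this space is unknown. Many of its points come from Vishik's categories of \emph{isotropic motives} $\DM(k/k;\F_p)$, in which one kills the varieties having no closed point of degree prime to $p$ \cite{Vis22,Vis24}. This leads one to ask for the spectra of the isotropic categories themselves.

\begin{hypothesis}\label{hyp}
As in \cite{Spa26}, the field $k$ has characteristic zero and is \emph{flexible}: it has the form $k_0(t_1,t_2,\ldots)$, with infinitely many independent variables $t_i$.
\end{hypothesis}

At the prime $2$, Sparks answered the question for the subcategories of Tate, Artin and Artin--Tate motives \cite[Cor.~3.6, Thm.~3.7]{Spa26}. Our purpose is to give a simpler proof of his two theorems.

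\begin{theorem}[Corollary~\ref{cor:tate}]\label{intro:tate}
The zero ideal is the only point of $\Spc(\DTM_\gm(k/k;\F_2))$.
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:artintate}]\label{intro:artintate}
The zero ideal is the only point of $\Spc(\DAM_\gm(k/k;\F_2))$, and the only point of $\Spc(\DATM_\gm(k/k;\F_2))$.
\end{theorem}

The proof in \cite{Spa26}, which is the only earlier one we know of, runs as follows. The isotropic category has a Chow weight structure whose heart is the semisimple category of numerical motives \cite{Vis24}, and this structure restricts to the three subcategories. Each object therefore has a weight filtration with zero differentials, and a degree estimate shows that the attaching map of its top piece is $\otimes$-nilpotent. For Artin and Artin--Tate motives the estimate requires the isotropic cohomology of finite extensions of $k$, which is obtained from Tanania's work on isotropic $BP$-theory and Milnor $K$-theory \cite{Tan26}. Weight structures have since been applied in a similar way to other motivic categories \cite{Sch26,SS26}.

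We work instead with a single integer: the least number $\ell(x)$ of \emph{cells} $T(i)[j]$ from which a motive $x$ can be built by extensions, where $T$ is the unit. Consider a distinguished triangle of such motives
\[x\xrightarrow{\ f\ }T\xrightarrow{\ g\ }y\longrightarrow x[1].\]
A short induction shows that $\ell(y)<\ell(x)$ unless $f$ is $\otimes$-nilpotent. By duality, $\ell(x)<\ell(y)$ unless $g$ is $\otimes$-nilpotent. So one of the two maps is $\otimes$-nilpotent, and taking $g$ to be a coevaluation gives Theorem~\ref{intro:tate}. Theorem~\ref{intro:artintate} needs no further computation, because every geometric isotropic Artin--Tate motive becomes a Tate motive over an extension of odd degree.

The same property of triangles determines the homological spectrum. We thus recover a further result of Sparks \cite[\S4]{Spa26}, without extending the weight structure or the weight complex functor to non-compact objects.

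\begin{theorem}[Corollary~\ref{cor:homological}]
The homological spectrum of each of the three categories is a singleton.
\end{theorem}

Several ingredients are borrowed. The degree estimate in Lemma~\ref{lem:vanishing}(2) is Sparks's \cite[proof of Thm.~3.5]{Spa26}, as is the plan of generating the unit from the cone of a $\otimes$-nilpotent map. The use of the fibre of a coevaluation is a classical device from thick subcategory theorems; see \cite{Hop87,Bal18}. Reordering cells by weight is the elementary step behind Bondarko's construction of weight structures \cite{Bon10}, and cancelling them is modelled on Gaussian elimination in chain complexes. The behaviour of isotropic categories under extensions of odd degree is studied in \cite[\S6]{Tan26}, and passing to a Sylow subgroup is standard. Our contribution is the inequality for $\ell$, its combination with duality, and the reduction of Theorem~\ref{intro:artintate} to the Tate case. We prove all the steps just listed, including the borrowed ones.

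\section{Preliminaries}

\subsection*{Notation}
We write $\unit$ for the unit of a tt-category, $a^\vee$ for the dual of $a$, and $\ideal{a}$ for the thick tensor ideal (tt-ideal) generated by $a$. The points of $\Spc(\cK)$ are the proper tt-ideals which contain $a$ or $b$ whenever they contain $a\otimes b$. A morphism $f$ is \textbf{$\otimes$-nilpotent} if $f^{\otimes m}=0$ for some $m\geq1$. Any composite with a $\otimes$-nilpotent factor is $\otimes$-nilpotent.

\subsection{Extensions}
For classes of objects $A$ and $B$ in a triangulated category, $A*B$ is the class of all $z$ admitting a distinguished triangle $a\to z\to b\to a[1]$ with $a\in A$ and $b\in B$. The octahedral axiom implies that $*$ is associative \cite[Lemme~1.3.10]{BBD82}, and that composable morphisms satisfy
\begin{equation}\label{eq:oct}
\cone(v\circ u)\in\cone(u)*\cone(v).
\end{equation}

\subsection{Isotropic motives}
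Let $\DM(k;\F_2)$ be Voevodsky's category of motives, with unit $T$; see \cite[\S11]{CD19}. A $k$-variety is \textbf{anisotropic} if all its closed points have even degree. The tt-category $\DM(k/k;\F_2)$ is the Verdier quotient of $\DM(k;\F_2)$ by the localising subcategory generated by the motives $M(X)(i)$, for $X$ anisotropic and $i\in\Z$. We consider its thick subcategories
\begin{align*}
\DTM_\gm(k/k;\F_2)&=\mathsf{thick}\{T(i)\mid i\in\Z\},\\
\DAM_\gm(k/k;\F_2)&=\mathsf{thick}\{M(L)\mid L/k\text{ finite}\},\\
\DATM_\gm(k/k;\F_2)&=\mathsf{thick}\{M(L)(i)\mid L/k\text{ finite},\ i\in\Z\},
\end{align*}
where $M(L)=M(\Spec L)$. These are the compact parts of the localising subcategories with the same generators. They are rigid tt-categories, since $T(i)$ is invertible, $M(L)$ is self-dual, and $L\otimes_kL'$ is a product of fields.

For a finite extension $\pi\colon\Spec E\to\Spec k$, base change is a tt-functor $\pi^*\colon\DM(k;\F_2)\to\DM(E;\F_2)$ sending $M(X)(i)$ to $M(X_E)(i)$. Its left adjoint $\pi_\sharp$ sends $M(Y)(i)$ to $M(Y)(i)$, with $Y$ now regarded over $k$. Both functors are exact and preserve coproducts, and the projection formula gives
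\begin{equation}\label{eq:proj}
\pi_\sharp\pi^*\simeq M(E)\otimes-.
\end{equation}
The transposed graph of $\pi$ is a morphism $T\to M(E)$ whose composite with $M(E)\to T$ is multiplication by $[E:k]$.

Apart from these formal properties, we need one result, which is also the starting point of \cite{Spa26}.

\begin{theorem}[{Vishik \cite[Thm.~3.7]{Vis22}}]\label{thm:vishik}
For any field $k$ satisfying Hypothesis~\ref{hyp}, the bigraded ring $\bigoplus_{i,j}\Hom_{\DM(k/k;\F_2)}(T(i)[j],T)$ is an exterior algebra over $\F_2$ on generators
\[r_n\colon T(2^n-1)[2^{n+1}-1]\longrightarrow T,\qquad n\geq0.\]
\end{theorem}

In particular $T\neq0$, so our three categories are nonzero.

\section{Balmer spectra via cancellation of cells}

We begin with a general criterion. We then check it for Tate motives, and deduce it for Artin and Artin--Tate motives.

\begin{definition}\label{def:alternative}
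A tt-category satisfies the \textbf{nilpotence alternative} if, in every distinguished triangle $x\xrightarrow{f}\unit\xrightarrow{g}y\to x[1]$, at least one of $f$ and $g$ is $\otimes$-nilpotent.
\end{definition}

This is a strong form of the \emph{exact-nilpotence condition} of \cite{Hys24}, which originates in \cite[Thm.~A.1]{Bal20a} and asks only for nilpotence on some nonzero object.

\begin{theorem}\label{thm:criterion}
Let $\cK$ be a nonzero, essentially small, rigid tt-category satisfying the nilpotence alternative. Then $\ideal{a}=\cK$ for every $a\neq0$, and $\Spc(\cK)=\{(0)\}$.
\end{theorem}

\begin{proof}
Let $a\neq0$, let $g\colon\unit\to a\otimes a^\vee$ be the coevaluation, and let $f\colon x\to\unit$ be its fibre. By the triangle identity, $g\otimes a$ is a split monomorphism. So is $g^{\otimes m}\otimes a$, since up to symmetry it is a composite of maps of the form $g\otimes a\otimes z$. Hence $g$ is not $\otimes$-nilpotent, and therefore $f^{\otimes m}=0$ for some $m$. But $f$, and with it $f^{\otimes m}$, is invertible in $\cK/\ideal{a}$. Thus $\unit$ vanishes in this quotient, that is, $\ideal{a}=\cK$.

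So $(0)$ is the only proper tt-ideal. It is prime: for $b\neq0$, the tt-ideal $\{a\mid a\otimes b=0\}$ is proper, hence zero.
\end{proof}

We now work in $\DTM_\gm(k/k;\F_2)$.

\begin{definition}
A \textbf{cell} is a motive $e=T(i)[j]$. Its \textbf{twist} is the integer $i$, and its \textbf{weight} is the integer $w(e)=j-2i$. A motive $x$ is \textbf{cellular} if $x\in e_1*\cdots*e_n$ for some cells $e_1,\ldots,e_n$. The least such $n$ is its \textbf{length} $\ell(x)$, with $\ell(0)=0$.
\end{definition}

The cellular motives form a triangulated subcategory, so every object of its thick closure $\DTM_\gm(k/k;\F_2)$ is a summand of a cellular one. Length is subadditive in extensions. Moreover $\ell(x[1])=\ell(x)=\ell(x^\vee)$, because shifts and duality preserve cells and extensions.

\begin{lemma}\label{lem:vanishing}
Let $e,e',e_1,\ldots,e_n$ be cells.
\begin{enumerate}
\item If $w(e)<w(e')$, then $\Hom(e,e')=0$. If $w(e)=w(e')$, then every morphism $e\to e'$ is zero or invertible.
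\item If $e_1,\ldots,e_n$ have positive weight and $x\in e_1*\cdots*e_n$, then every morphism $x\to T$ is $\otimes$-nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
The sources of $r_0,r_1,\ldots$ have weight $1$ and distinct non-negative twists. By Theorem~\ref{thm:vishik}, a cell of weight $w$ therefore admits a nonzero map to $T$ only if $w\geq0$ and its twist is a sum of $w$ distinct non-negative integers. For $w=0$ the cell must be $T$, and the map is the identity. This proves (1) for $e'=T$, and the general case follows by tensoring with the inverse of $e'$.

For (2), let $N\geq0$ be an upper bound for the twists of $e_1,\ldots,e_n$. Then $x^{\otimes m}$ is an iterated extension of cells of weight at least $m$ and twist at most $Nm$. A nonzero map from such a cell to $T$ would force $Nm\geq0+1+\cdots+(m-1)$. Hence $\Hom(x^{\otimes m},T)=0$ for $m>2N+1$.
\end{proof}

The next lemma is the main step.

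\begin{lemma}[Cancellation]\label{lem:cancel}
Let $x$ be cellular. If $f\colon x\to T$ is not $\otimes$-nilpotent, then
\[\ell(\cone(f))<\ell(x).\]
\end{lemma}

\begin{proof}
We use induction on $n=\ell(x)$; the case $n=0$ is vacuous. Write $x\in e_1*\cdots*e_n$, and let $e$ be a cell of least weight in this list. By Lemma~\ref{lem:vanishing}(2), $w(e)\leq0$. For every cell $e'$ in the list we have $\Hom(e,e'[1])=0$ by Lemma~\ref{lem:vanishing}(1). So every extension in $e'*e$ splits, and $e'*e\subseteq e*e'$. We may therefore move $e$ to the front of the list, which gives a distinguished triangle
\[e\xrightarrow{\ s\ }x\xrightarrow{\ q\ }x'\longrightarrow e[1],\qquad\ell(x')\leq n-1.\]
By Lemma~\ref{lem:vanishing}(1), the composite $fs\colon e\to T$ is invertible or zero.

If $fs$ is invertible, then \eqref{eq:oct} gives $0\in x'*\cone(f)$. Thus $\cone(f)\simeq x'[1]$ has length at most $n-1$.

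If $fs=0$, then $f=f'q$ for some $f'\colon x'\to T$, and $f'$ is not $\otimes$-nilpotent. By induction, $\ell(\cone(f'))\leq n-2$. By \eqref{eq:oct} we have $\cone(f)\in e[1]*\cone(f')$, so again $\cone(f)$ has length at most $n-1$.
\end{proof}

\begin{theorem}\label{thm:tate}
The category $\DTM_\gm(k/k;\F_2)$ satisfies the nilpotence alternative.
\end{theorem}

\begin{proof}
Suppose that neither $f$ nor $g$ is $\otimes$-nilpotent in a distinguished triangle $x\xrightarrow{f}T\xrightarrow{g}y\to x[1]$. This remains true after adding a triangle $z\to0\to z[1]\to z[1]$. So we may assume that $x$, and hence $y$, is cellular. Apply Lemma~\ref{lem:cancel} to $f$, whose cone is $y$, and to $g^\vee\colon y^\vee\to T$, whose cone is $x^\vee$. We obtain the contradiction
\[\ell(y)<\ell(x)=\ell(x^\vee)<\ell(y^\vee)=\ell(y).\qedhere\]
\end{proof}

Together with Theorem~\ref{thm:criterion}, this gives the first main theorem.

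\begin{cor}\label{cor:tate}
We have $\Spc(\DTM_\gm(k/k;\F_2))=\{(0)\}$.
\end{cor}

For the second, we change the base field.

\begin{lemma}\label{lem:odd}
Let $E/k$ be a finite extension of odd degree. Then $E$ is flexible, and base change induces a faithful tt-functor $\pi^*\colon\DM(k/k;\F_2)\to\DM(E/E;\F_2)$.
\end{lemma}

\begin{proof}
Write $E=k(\alpha)$. Then $\alpha$ is algebraic over $k_1=k_0(t_1,\ldots,t_n)$ for some $n$, so $E=k_1(\alpha)(t_{n+1},t_{n+2},\ldots)$ is flexible.

Let $X$ be anisotropic over $k$. Every closed point of $X_E$ has even degree over $k$, and hence over $E$, since $[E:k]$ is odd. In the other direction, an anisotropic $E$-variety is anisotropic over $k$. Thus $\pi^*$, $\pi_\sharp$ and the isomorphism \eqref{eq:proj} all descend to the isotropic categories. If a morphism $u$ has $\pi^*u=0$ there, then $M(E)\otimes u=0$. As $[E:k]=1$ in $\F_2$, the unit is a summand of $M(E)$, so $u=0$.
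\end{proof}

\begin{theorem}\label{thm:artintate}
The categories $\DAM_\gm(k/k;\F_2)$ and $\DATM_\gm(k/k;\F_2)$ satisfy the nilpotence alternative. Consequently, each has Balmer spectrum $\{(0)\}$.
\end{theorem}

\begin{proof}
Let $x\xrightarrow{f}T\xrightarrow{g}y\to x[1]$ be a distinguished triangle in either category. It lies in the thick subcategory generated by the twists of finitely many motives $M(L_1),\ldots,M(L_n)$. Choose a finite Galois extension $F/k$ containing every $L_j$, and let $E$ be the fixed field of a Sylow $2$-subgroup of $\Gal(F/k)$. Then $[E:k]$ is odd and $[F:E]$ is a power of $2$.

Each $L_j\otimes_kE$ is a product of fields lying between $E$ and $F$. Such a field either equals $E$ or has even degree over $E$, so its motive in $\DM(E/E;\F_2)$ is $T$ or $0$. Hence $\pi^*$ carries our triangle into $\DTM_\gm(E/E;\F_2)$. By Lemma~\ref{lem:odd} we may apply Theorem~\ref{thm:tate} over $E$, so one of $\pi^*f$ and $\pi^*g$ is $\otimes$-nilpotent. Since $\pi^*$ is a faithful tt-functor, one of $f$ and $g$ is $\otimes$-nilpotent. The last assertion follows from Theorem~\ref{thm:criterion}.
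\end{proof}

\begin{remark}
Theorem~\ref{thm:vishik} was used only to obtain Lemma~\ref{lem:vanishing} and to see that $T\neq0$. The proof would therefore work with $\F_p$-coefficients for odd $p$, given these two facts over all flexible fields of characteristic zero. We do not know whether the lemma holds for odd $p$.
\end{remark}

\section{The homological spectrum}

Let $\cK$ be one of our three categories, and let $\mathsf{mod}\text{-}\cK$ be the abelian category of finitely presented additive presheaves on $\cK$. The points of the \textbf{homological spectrum} $\Spc^h(\cK)$ are the maximal Serre $\otimes$-ideals of $\mathsf{mod}\text{-}\cK$, and there is a surjection $\phi\colon\Spc^h(\cK)\to\Spc(\cK)$ \cite{Bal20b}.

We use the following criterion of Balmer \cite[Thm.~A.1]{Bal20a}. It applies to the compact part of any rigidly-compactly generated tt-category, provided $(0)$ is prime there. The fibre $\phi^{-1}((0))$ is a singleton if and only if, whenever two morphisms satisfy $u\otimes v=0$, there are an object $z\neq0$ and an integer $m$ such that $u^{\otimes m}\otimes z=0$ or $v^{\otimes m}\otimes z=0$.

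\begin{cor}\label{cor:homological}
The space $\Spc^h(\cK)$ is a singleton.
\end{cor}

\begin{proof}
Suppose that $u\otimes v=0$. By rigidity we may replace $u$ and $v$ by their adjoints $f\colon x\to T$ and $h\colon T\to y$, without affecting $\otimes$-nilpotence or the vanishing of the tensor product. Then $h\circ f=f\otimes h=0$, so $h$ factors through $T\to\cone(f)$. By the nilpotence alternative, $f$ or $h$ is $\otimes$-nilpotent. Thus Balmer's criterion holds with $z=T$. Since $(0)$ is the only point of $\Spc(\cK)$, the result follows.
\end{proof}

\begin{remark}
Sparks also describes this point $\mathcal B$ as a kernel. To recover the description, let $t\colon\cK\to\mathcal L$ be any tt-functor to a nonzero tt-category with no nonzero $\otimes$-nilpotent morphisms, and let $\widehat t$ be the induced exact functor on finitely presented presheaves. The weight complex functor of \cite{Spa26} is an example, since its target is rigid and semisimple with simple unit.

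The Serre $\otimes$-ideal $\ker(\widehat t\,)$ is proper, so it is contained in $\mathcal B$. Conversely, every object of $\mathsf{mod}\text{-}\cK$ is the image of $\Hom(-,u)$ for some morphism $u$ of $\cK$. If this image lies in $\mathcal B$, then $u$ vanishes at every point of $\Spc^h(\cK)$. Such a morphism is $\otimes$-nilpotent by \cite[Thm.~1.1]{Bal20b}, so $t(u)=0$. Hence $\mathcal B=\ker(\widehat t\,)$.
\end{remark}

\end{document}
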